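\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\H{{\mathbb H}}
\def\D{{\mathbb D}}
\def\CD{{\mathcal D}}
\def\CE{{\mathcal E}}
\def\CF{{\mathcal F}}
\def\CH{{\mathcal H}}
\def\CL{{\mathcal L}}
\def\CM{{\mathcal M}}
\def\CN{{\mathcal N}}
\def\CR{{\mathcal R}}
\def\CS{{\mathcal S}}
\def\Ga{\Gamma}
\def\ga{\gamma}
\def\La{\Lambda}
\def\la{\lambda}
\def\si{\sigma}
\def\z{\zeta}
\def\eps{\varepsilon}
\def\ph{\varphi}
\def\bs{\backslash}
\def\PSL{{\rm PSL}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\newcommand{\norm}[1]{\lVert #1\rVert}
\def\prf{\vspace{5pt}\noindent{\bf Proof: }}
\def\qed{\hfill$\square$\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
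\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Lewis Correspondence for arbitrary\\ unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\newpage
\section{Introduction}

Let $\Ga=\PSL_2(\Z)\subset G=\PSL_2(\R)$ act on the upper half plane $\H$, with its
Laplace operator $\Delta=-y^2(\partial_x^2+\partial_y^2)$ and its measure
$d\mu=dx\,dy/y^2$. The Lewis Correspondence \cite{Lewis,LZ} identifies Maa\ss\ cusp forms
for $\Ga$ with solutions of a three-term functional equation. Deitmar and Hilgert
\cite{DH} carried it over to subgroups of finite index by twisting with a representation of
$\Ga$ of finite image. In this paper we establish it for all unitary representations of
$\Ga$, of any dimension, and hence for all subgroups, finitely generated or not. In this
generality eigenvalues may account for only a small part of the spectrum, so we also lift the
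correspondence from the eigenspaces to the operators themselves.

The theorem of \cite{DH} has since been extended in several ways. Deitmar \cite{Deitmar}
treats twists which become unipotent on a subgroup of finite index. Bruggeman, Choie and Pohl
\cite{BCP} treat all finite dimensional unitary representations, in any real weight; this
is the result closest to ours. For other Fuchsian groups there are the cohomological theory of
Bruggeman, Lewis and Zagier \cite{BLZ} and the period functions of \cite{MP,Pohl,BP}; see
\cite{Survey} for a recent survey of twists. In these works the group is finitely generated and
the twist has finite dimension. Transfer operators with infinite dimensional twists have
been used to prove spectral gaps for Schottky surfaces \cite{MN,CMN}, but we know of no
Lewis Correspondence for such twists.

So let $(\eta,V)$ be a unitary representation of $\Ga$ on a separable Hilbert space. We call
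$u\colon\H\to V$ \emph{equivariant} if $u(\ga z)=\eta(\ga)u(z)$ for all $\ga\in\Ga$. Let
$\CF=\{|x|\le\frac12,\ |z|\ge1\}$, and let $L^2_\eta$ be the Hilbert space of equivariant
functions with $\norm u_2^2=\int_\CF\norm{u}^2d\mu<\infty$. By completeness of the metric,
$\Delta$ is essentially self-adjoint on the space $C^\infty_{c,\eta}$ of smooth equivariant
functions with compact support modulo $\Ga$. We write $\Delta_\eta$ for its closure and $\CD_\eta$
for the domain of $\Delta_\eta$, with the norm $\norm u_\CD=\norm{(\Delta_\eta+1)u}_2$.

Subgroups enter as follows. If $\La\subset\Ga$ is any subgroup and $\eta$ is the right regular
representation on $\ell^2(\La\bs\Ga)$, then
\begin{equation}\label{induction}
L^2(\La\bs\H)\to L^2_\eta,\qquad \ph\mapsto\big(z\mapsto(\ph(\ga z))_{\ga\in\La\bs\Ga}\big),
\end{equation}
is unitary and intertwines the Laplacians. Every result below therefore applies to
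$\La\bs\H$.

Throughout, $\nu$ is a complex number with $\Re\nu>-\frac12$, and
$$
s=\nu+\tfrac12,\qquad \si=\Re s>0,\qquad \si_0=\min(\si,1-\si),\qquad
\la=s(1-s)=\tfrac14-\nu^2 .
$$
The \emph{Maa\ss\ wave forms} are the elements of $\CM_{\nu,\eta}=\ker(\Delta_\eta-\la)$. The
space $\CS_{\nu,\eta}$ of \emph{cusp forms} consists of the $u\in\CM_{\nu,\eta}$ whose constant term
\begin{equation}\label{constterm}
\lim_{N\to\infty}\frac1N\int_0^Nu(z+t)\,dt
\end{equation}
vanishes. For $a\in\R$ let $\CE^a_{\nu,\eta}$ be the space of smooth equivariant $u$ with
$\Delta u=\la u$ and $u(x+iy)=o(y^a)$ as $y\to\infty$, uniformly in $x$.

Put $Sz=-1/z$, $Tz=z+1$ and $T'=TST$, so that $T'z=z/(z+1)$. The \emph{Lewis equation} for
a function $\psi\colon\R^+=(0,\infty)\to V$ is
\begin{equation}\label{lewis}
\psi(x)=\eta(T)^{-1}\psi(x+1)+(x+1)^{-2s}\eta(T')^{-1}\psi\Big(\frac x{x+1}\Big).
\end{equation}
Write $\rho=\rho(\z)=\max(|\z|,|\z|^{-1})$. Let $\Psi^a_{\nu,\eta}$ be the space of real analytic
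solutions with $x^s\psi(x)=o(\rho(x)^a)$ at $0$ and at $\infty$. Let $\Psi^{(2)}_{\nu,\eta}$ be the
space of real analytic solutions with
\begin{equation}\label{norm}
\norm\psi_2^2:=\int_0^\infty\norm{x^s\psi(x)}^2\,\frac{dx}{1+x^2}<\infty .
\end{equation}
With $c_s=4^{s-1}{\rm B}(s,s)/\pi$, where ${\rm B}$ is the beta function, we define the
\emph{Lewis transform} by the improper integral
\begin{equation}\label{Ldef}
Lu(\z)=c_s\int_0^\infty\frac{y^s}{(\z^2+y^2)^s}
\Big(\frac{2s\z}{\z^2+y^2}\,u(iy)-u_x(iy)\Big)dy,\qquad\Re\z>0 .
\end{equation}
Up to a constant, this is the period integral of \cite[Chap.~II]{LZ}.

The first main result (Theorem \ref{main1}) says that, for every unitary $\eta$, the Lewis
transform gives isomorphisms
$$
\CS_{\nu,\eta}\cong\Psi^{\si_0}_{\nu,\eta}\cap\Psi^{(2)}_{\nu,\eta}\quad(\Re\nu>-\tfrac12),
\qquad\quad
\CM_{\nu,\eta}\cong\Psi^{(2)}_{\nu,\eta}\quad(\Re\nu\ge0),
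$$
and that $\norm{Lu}_2\asymp\norm u_2$ with constants depending on $\nu$ alone. No value of $\nu$ in
these ranges is excluded, and the second range reaches every eigenvalue. For $\eta$ of finite image one
recovers the isomorphism of \cite[Thm.~3.3]{DH}, see Remark \ref{recover}.

The new difficulty is that the spectrum of $\eta(T)$ may accumulate at $1$. Cusp forms then need
not decay, and there is no obvious reason for (\ref{Ldef}) to converge. In fact both descriptions
of period functions in \cite{DH} fail in infinite dimension. Boundedness at $0$ is too
strong a condition (Remark \ref{unbounded}). The conditions $o(1/x)$ at $0$ and $o(1)$ at
$\infty$ are too weak (Proposition \ref{counter}).

The second main result (Theorem \ref{main2}) concerns Mayer's transfer operator $\CL_{s,\eta}$,
defined in (\ref{mayer}). It is an identity
$$
\begin{pmatrix}1&0\\0&1-\CL_{s,\eta}\end{pmatrix}\Phi_1(s)
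=\Phi_2(s)\begin{pmatrix}\Delta_\eta-s(1-s)&0\\0&1\end{pmatrix}
$$
with invertible operators $\Phi_j(s)$ that are holomorphic in $s$. It holds for $\Re s>\frac12$, with bounds for
$\Phi_j(s)^{\pm1}$ independent of $\eta$, and it holds for $\Re s>0$ if $1\notin\spec\eta(T)$. These
ranges reach every point of the resolvent set of $\Delta_\eta$. Thus the transfer operator
determines the whole spectrum and the resolvent, and
$$
\norm{(1-\CL_{s,\eta})^{-1}}\asymp1+\dist\big(s(1-s),\spec\Delta_\eta\big)^{-1}.
$$
For $\dim V<\infty$ the operator $\CL_{s,\eta}$ is of trace class, and its relation to the eigenvalues is
known through the Selberg zeta function and through period functions
\cite{Mayer,CM,LZ,AP}. For $\dim V=\infty$ it is not compact, and we argue directly with Green's
formula. We do not treat non-unitary twists or resonances.

For $\Re\nu\ge0$ the spaces fit into the following diagram, in which each vertical arrow is
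a bijection given by $L$:
$$
\begin{array}{ccccc}
\CS_{\nu,\eta}&\subset&\CM_{\nu,\eta}&\subset&\CE^\si_{\nu,\eta}\\[3pt]
\big\downarrow&&\big\downarrow&&\big\downarrow\\[3pt]
\Psi^{\si_0}_{\nu,\eta}\cap\Psi^{(2)}_{\nu,\eta}&\subset&\Psi^{(2)}_{\nu,\eta}&\subset&\Psi^\si_{\nu,\eta}
\end{array}
$$

\section{Boundary values}\label{boundary}

The tools of this section come from \cite{LZ,BLZ13,BLZ}. We give proofs because we need them for
$V$-valued functions, with estimates. Here and later, constants $C$ may depend on $s$ but,
unless we say otherwise, not on $\eta$. In this section they are locally uniform in $s$.

An \emph{eigenfunction} is a smooth solution of $\Delta F=\la F$ on an open subset of $\H$.
Let $\nabla$ be the Euclidean gradient. By the interior estimates for elliptic equations,
$y^j\norm{\nabla^jF(z)}$ is at most a constant times the $L^2$-norm of $F$ on a hyperbolic disc of
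fixed radius about $z$. Pairing with unit vectors shows that the constant does not depend on $V$.
In particular, the bounds for $F$ in sectors given below also hold for $y\nabla F$ in smaller sectors.

For $0<\alpha\le\pi$ let $\Sigma_\alpha=\{\z\ne0:|\arg\z|<\alpha\}$. For
$\ga=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Ga$ put
$$
(F|\ga)(z)=\eta(\ga)^{-1}F(\ga z),\qquad
(\psi|\ga)(\z)=(c\z+d)^{-2s}\eta(\ga)^{-1}\psi(\ga\z).
$$
The first action is used for functions on $\H$. The second is used for functions on $\R^+$ and
their holomorphic extensions, and only for words $\ga$ in $T$ and $T'$. Such words have nonnegative
entries and map each $\Sigma_\alpha$ into itself. Equation (\ref{lewis}) reads $\psi=\psi|T+\psi|T'$.

An eigenfunction $F$ has \emph{boundary value} $\psi$ on an open interval $I\subset\R$ if $y^{-s}F$
extends real analytically across $I$ and equals $\psi$ on $I$.

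\begin{lemma}\label{poisson}
{\rm (Transverse Poisson transform; cf. \cite{BLZ13})}
Let $\psi\colon\Sigma_\alpha\to V$ be holomorphic. There is exactly one eigenfunction $P^\dagger\psi$ on
$\Sigma_\alpha\cap\H$ with boundary value $\psi$ on $\R^+$. The map $P^\dagger$ commutes with $|T$ and $|T'$.
For $0<\theta\le\beta<\alpha$,
\begin{equation}\label{Pbound}
\norm{P^\dagger\psi(re^{i\theta})}\le C_\beta\,\theta^\si r^\si\sup_{|t|\le\theta}\norm{\psi(re^{it})}.
\end{equation}
\end{lemma}

\prf
A convergent series $y^s\sum_{j\ge0}a_j(x)y^j$ is an eigenfunction if and only if
$j(j+2s-1)a_j=-a_{j-2}''$ for $j\ge1$, where $a_{-1}=0$. As $\si>0$, this proves uniqueness.
The commutation follows from uniqueness and $\Im\ga z=y/|cz+d|^2$. For existence, define
$$
P^\dagger\psi(re^{i\theta})=\frac{(\sin\theta)^{1-s}}{{\rm B}(s,\frac12)}
\int_{-\theta}^\theta(re^{it})^s\psi(re^{it})(2\cos t-2\cos\theta)^{s-1}dt .
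$$
The substitution $t\mapsto\theta t$ shows that this is real analytic and satisfies (\ref{Pbound}).
It is the integral of
$y^{1-s}\psi(\z)((\z-z)(\z-\bar z))^{s-1}d\z/(i{\rm B}(s,\frac12))$ along a circular arc from $\bar z$ to
$z=re^{i\theta}$. For small $\theta$ we replace the arc by the chord and get
$$
\frac{y^s}{{\rm B}(s,\frac12)}\int_{-1}^1\psi(x+iyt)(1-t^2)^{s-1}dt
=y^s\sum_{k\ge0}\frac{(-y^2/4)^k}{k!\,(s+\frac12)_k}\psi^{(2k)}(x).
$$
This series satisfies the recursion, with $a_0=\psi$.
\qed

Put $R(\z;z)=y/((\z-x)^2+y^2)$, and let
$$
q(z,w)=\frac{{\rm B}(s,s)}{4\pi}\,t^s\,{}_2F_1(s,s;2s;t),\qquad t=\frac{4\Im z\Im w}{|z-\bar w|^2},
$$
be the $G$-invariant fundamental solution of $\Delta-\la$ (see \cite[Chap.~1]{Iwaniec}). Then $R(\z;\cdot)^s$ is
an eigenfunction, and $q(\cdot,w)$ has boundary value $c_sR(\cdot\,;w)^s$ on $\R$. Green's form
$$
[u,k]=k\,{*du}-u\,{*dk},\qquad {*du}=u_x\,dy-u_y\,dx,
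$$
is conformally invariant and satisfies $d[u,k]=(u\Delta k-k\Delta u)\,d\mu$. Let $\Omega\subset\H$ be compact with
piecewise smooth boundary, and let $h=(\Delta-\la)u$. For $\z\in\R$ and $z\notin\partial\Omega$ we then have
\begin{align}
\int_{\partial\Omega}[u,R(\z;\cdot)^s]&=-\int_\Omega R(\z;\cdot)^s\,h\,d\mu,\label{greenR}\\
\int_{\partial\Omega}[u,q(z,\cdot)]&={\bf 1}_\Omega(z)\,u(z)-\int_\Omega q(z,\cdot)\,h\,d\mu.\label{greenq}
\end{align}

For a path $p$ put $L_pu(\z)=c_s\int_p[u,R(\z;\cdot)^s]$. Then $L=L_p$ for the geodesic $p$ from $\infty$
to $0$. Since $R(\ga\z;\ga z)=(c\z+d)^2R(\z;z)$, an equivariant $u$ satisfies
\begin{equation}\label{equiv}
(L_pu)|\ga=L_{\ga^{-1}p}\,u .
\end{equation}
Suppose that $p$ is compact and avoids $\Sigma_\alpha$, and that $L_pu$ is holomorphic on $\Sigma_\alpha$. Uniqueness in
Lemma \ref{poisson} gives
\begin{equation}\label{PL}
P^\dagger L_pu(z)=\int_p[u,q(z,\cdot)],\qquad z\in\Sigma_\alpha\cap\H .
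\end{equation}
We say that $Lu$ \emph{converges} if (\ref{Ldef}) converges at both ends, locally uniformly on
$\Sigma_{\pi/2}$. In that case (\ref{Pbound}) shows that (\ref{PL}) also holds for $L$, with $\alpha=\pi/2$.

\begin{lemma}\label{reproduce}
Let $\alpha>\pi/2$, and let $\psi$ be holomorphic on $\Sigma_\alpha$ with $\z^s\psi(\z)=o(\rho^\si)$ uniformly as
$\rho\to\infty$. Put $F=P^\dagger\psi$ and $u=F+F|S$. If $Lu$ converges, then $Lu=\psi$.
\end{lemma}

\prf
Fix $z\in\H$ with $\Re z>0$. Apply (\ref{greenq}) to $F$ on the region
$\{\Re w\ge0,\ \Im w\ge\eps,\ \rho(w)\le Y\}$. Both $F$ and $q(z,\cdot)$ have boundary values, so the leading
terms of $[F,q(z,\cdot)]$ cancel on $\Im w=\eps$, and this side contributes $O(\eps^{2\si})$. Let $\eps\to0$.
On the two arcs $\rho(w)=Y$, with $\theta=\arg w$, we have $F=o(Y^\si)\theta^\si$ and
$q=O(Y^{-\si}\theta^\si)$, and likewise for the hyperbolic gradients. The arcs therefore contribute
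$o(1)\int_0^{\pi/2}\theta^{2\si-1}d\theta$. Hence $\int_\infty^0[F,q(z,\cdot)]=F(z)$.

The same argument in the left quadrant, which does not contain $z$, gives
$\int_\infty^0[F|S,q(z,\cdot)]=0$. By (\ref{PL}) we get $P^\dagger Lu=F$, and we take boundary values.
\qed

\section{Periods of Maa\ss\ wave forms}

In this section $u$ is an equivariant eigenfunction of at most polynomial growth as $y\to\infty$.
As $\norm u$ has period $1$, the interior estimates give
\begin{equation}\label{interior}
y^{2j}\norm{\nabla^ju(x+iy)}^2\le\frac{C_j}y\int_{y/2}^{2y}\int_0^1\norm{u(x'+iy')}^2\,dx'dy',\qquad y\ge1 .
\end{equation}
(This needs no growth condition.) Put $m(y)=\sup_x\sum_{j\le2}y^j\norm{\nabla^ju(x+iy)}$. If
$u\in\CE^a_{\nu,\eta}$, then $m(y)=o(y^a)$. If $u\in\CM_{\nu,\eta}$, then
\begin{equation}\label{mL2}
m(y)=o(y^{1/2}),\qquad m(1)^2+\int_1^\infty m(y)^2\frac{dy}{y^2}\le C\norm u_2^2 .
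\end{equation}

Write $\eta(T)=e^{i\Xi}$, where $\Xi$ is self-adjoint with spectrum in $[-\pi,\pi]$. Let $\Pi$ be the orthogonal
projection onto $\ker\Xi$, and $\Pi_\delta$ the spectral projection for $\{|\xi|\ge\delta\}$, $\delta>0$.
The periodic function $e^{-ix\Xi}u(x+iy)$ has Fourier coefficients
$$
u_k(y)=\int_0^1e^{-ix(\Xi+2\pi k)}u(x+iy)\,dx .
$$
For $k\ne0$ we have $\norm{(\Xi+2\pi k)^{-1}}\le1/(\pi|k|)$. Integration by parts and (\ref{interior}) therefore show that
\begin{equation}\label{zeromode}
u(x+iy)-e^{ix\Xi}u_0(y)\quad\text{decays faster than any power of $y$,}
\end{equation}
and so do its derivatives. The zeroth coefficient satisfies $u_0''=(\Xi^2-\la y^{-2})u_0$. On the range of
$\Pi_\delta$ this equation is solved by the functional calculus, and polynomial growth excludes the $I$-Bessel
solution. So
\begin{equation}\label{bessel}
\Pi_\delta u_0(y)=W(|\Xi|y)\,v_\delta,\qquad W(t)=\sqrt t\,K_\nu(t),
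\end{equation}
for some $v_\delta\in\Pi_\delta V$. We need estimates that are uniform in $\delta$. Put
$\omega(t)=(|W(t)|^2+|tW'(t)|^2)^{1/2}$, so that
\begin{equation}\label{energy}
\norm{\omega(|\Xi|y)v_\delta}^2=\norm{\Pi_\delta u_0(y)}^2+\norm{y\Pi_\delta u_0'(y)}^2 .
\end{equation}

\begin{lemma}\label{Wlemma}
We have
\begin{align}
|W(ty)|&\le C\,y^{\si_0}\,\omega(t)&&(0<t\le\pi,\ y\ge1),\label{W1}\\
t^\si\Big|\int_t^\infty W(r)r^{-s}dr\Big|&\le C\,\omega(t)&&(t>0).\label{W2}
\end{align}
\end{lemma}

\prf
The function $\omega$ has no zeros, since $W$ is a nonzero solution of a second order linear equation. The
expansion of $K_\nu$ at $0$ gives $\omega(t)\ge c\,t^{\si_0}$ on $(0,\pi]$ with $c>0$. Indeed, for small $t$ this
holds for $|W|$ itself unless $\nu\in i\R\setminus\{0\}$. In that case $tW'-(\frac12-\nu)W$ is asymptotic to a nonzero multiple of
$t^{1/2+\nu}$.

If $\nu\ne0$, then $W(t)=O(t^{\si_0})$ on all of $\R^+$, which gives (\ref{W1}). For $\nu=0$ it holds
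because $K_0$ is decreasing. For $t\le1$ we always have $W(t)=O(t^{\si_0}\log(e/t))$. As $\si_0\le\si$,
the left side of (\ref{W2}) is then $O(t^{\si_0})$. For large $t$ use $W(t)\sim\sqrt{\pi/2}\,e^{-t}$.
\qed

\begin{lemma}\label{cusp}
We have $\CS_{\nu,\eta}=\CM_{\nu,\eta}\cap\CE^{\si_0}_{\nu,\eta}$. If $\Re\nu\ne0$ or $\dim V<\infty$, then
$\CS_{\nu,\eta}=\CE^{\si_0}_{\nu,\eta}$.
\end{lemma}

\prf
By the mean ergodic theorem, (\ref{constterm}) equals $\Pi u_0(y)$. This is a combination of $y^s$ and
$y^{1-s}$, or of $y^{1/2}$ and $y^{1/2}\log y$. It is $o(y^{\si_0})$ only if it vanishes.

Conversely, let $\Pi u_0=0$. Apply (\ref{bessel}) and (\ref{W1}) on the range of $\Pi_\eps-\Pi_\delta$ and let $\eps\to0$. This gives
$$
\norm{(1-\Pi_\delta)u_0(y)}\le Cy^{\si_0}\big(\norm{(1-\Pi_\delta)u_0(1)}+\norm{(1-\Pi_\delta)u_0'(1)}\big).
$$
The bracket tends to $0$ with $\delta$, and $\Pi_\delta u_0$ decays exponentially for fixed $\delta$. With
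(\ref{zeromode}) we get $u=o(y^{\si_0})$.

If $\Re\nu\ne0$, then $\si_0<\frac12$, so $\CE^{\si_0}_{\nu,\eta}\subset L^2_\eta$. If $\dim V<\infty$, then
$\Pi_\delta=1-\Pi$ for small $\delta$, so the elements of $\CE^{\si_0}_{\nu,\eta}$ decay rapidly.
\qed

The next lemma supplies the cancellation that makes (\ref{Ldef}) converge.

\begin{lemma}\label{cancel}
Let $u\in\CE^\si_{\nu,\eta}$ and $Y\ge1$. The following improper integral exists in $V$, and
$$
\Big\|\int_Y^\infty u_x(iy)\,y^{-s}dy\Big\|\le C\Big(Y^{-\si}m(Y)+\int_Y^\infty m(y)\,y^{-\si-2}dy\Big).
$$
\end{lemma}

\prf
By (\ref{W2}), for real $\xi\ne0$,
$$
\Big|\int_Y^\infty\xi\,W(|\xi|y)\,y^{-s}dy\Big|\le CY^{-\si}\omega(|\xi|Y).
$$
Together with (\ref{bessel}) and (\ref{energy}), this gives for $Y'>Y$
$$
\Big\|\int_Y^{Y'}\Xi\,\Pi_\delta u_0(y)\,y^{-s}dy\Big\|\le C\big(Y^{-\si}m(Y)+Y'^{-\si}m(Y')\big).
$$
Letting $\delta\to0$ removes $\Pi_\delta$. Since $m(y)=o(y^\si)$, the integral of $\Xi u_0(y)y^{-s}$ over $(Y,\infty)$
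exists and is at most $CY^{-\si}m(Y)$. Finally, integration by parts gives
$$
i\Xi u_0(y)=\int_0^1e^{-ix\Xi}u_x(x+iy)\,dx=\Big(\int_0^1e^{-ix\Xi}dx\Big)u_x(iy)+O\big(m(y)y^{-2}\big).
$$
The operator in parentheses has an inverse of norm at most $\pi/2$, and the lemma follows.
\qed

Let $\tau$ be the ideal triangle with vertices $\infty,-1,0$. Its positively oriented sides are the images
of the geodesic from $\infty$ to $0$ under $T^{-1}$, $T'^{-1}$ and $S$.

\begin{proposition}\label{forward}
For $u\in\CE^\si_{\nu,\eta}$ the transform $Lu$ converges, and $\norm{Lu}_2\le C\norm u_2$. For $-\si<a\le\si$ the map
$L$ is an injection of $\CE^a_{\nu,\eta}$ into $\Psi^a_{\nu,\eta}$.
\end{proposition}

\prf
We have $u(i/y)=\eta(S)u(iy)$ and $u_x(i/y)=-y^2\eta(S)u_x(iy)$. Splitting (\ref{Ldef}) at $y=1$ therefore gives
\begin{equation}\label{fold}
Lu(\z)=p_-(\z)+\z^{-2s}\eta(S)\,p_+(1/\z),
\end{equation}
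where
$$
p_\pm(\z)=c_s\int_1^\infty\frac{y^s}{(\z^2+y^2)^s}\Big(\frac{2s\z}{\z^2+y^2}u(iy)\pm u_x(iy)\Big)dy .
$$
For $y\ge|\z|$ we have $y^s(\z^2+y^2)^{-s}=y^{-s}+O(|\z|^2y^{-\si-2})$, uniformly in each $\Sigma_\beta$ with
$\beta<\pi/2$. So Lemma \ref{cancel} shows that $Lu$ converges. For $r\ge1$ put
$$
m^*(r)=m(r)+\int_1^rm(y)\Big(\frac yr\Big)^\si\frac{dy}y+\int_r^\infty m(y)\Big(\frac ry\Big)^{\si+1}\frac{dy}y .
$$
For $x>0$ split $p_\pm(x)$ at $Y=\max(1,x)$. Apply Lemma \ref{cancel} to the term $y^{-s}u_x$ on $(Y,\infty)$, and
estimate all other terms by their norms. This gives $\norm{p_\pm(x)}\le CY^{-\si}m^*(Y)$, whence
\begin{equation}\label{Lbound}
\norm{x^sLu(x)}\le C\big(m^*(\rho)+\rho^{-\si}m^*(1)\big),\qquad\rho=\rho(x).
\end{equation}
If $m(y)=o(y^a)$ with $-\si<a\le\si$, then $m^*(r)=o(r^a)$. Moreover, $r^{-1/2}(m^*(r)-m(r))$ is the
multiplicative convolution of $y^{-1/2}m(y){\bf 1}_{y\ge1}$ with $\rho^{-\si-1/2}$. Young's inequality and (\ref{mL2}) give
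$\norm{Lu}_2\le C\norm u_2$.

Now cut off the three cusps of $\tau$ along the horocycle $y=Y$ and its $\Ga$-translates, and apply (\ref{greenR}) with
$\z>0$. The cuts have hyperbolic length $1/Y$. On them $u=o(Y^\si)$ and $R^s=O(Y^{-\si})$, and likewise for the
hyperbolic gradients. Letting $Y\to\infty$ and using (\ref{equiv}), we obtain $Lu|T+Lu|T'-Lu=0$. So $Lu\in\Psi^a_{\nu,\eta}$.

In the same way (\ref{greenq}) and (\ref{PL}) give $u=F|T+F|T'+F|S$ in the interior of $\tau$, where $F=P^\dagger Lu$.
Hence $Lu=0$ implies $u=0$.
\qed

\section{Period functions on $\R^+$}

For a function $\psi$ put $\psi^\vee(\z)=\z^{-2s}\psi(1/\z)$. Conjugation by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ is an automorphism of $\Ga$ exchanging $T$ and $T'$. If $\psi$
solves (\ref{lewis}), then $\psi^\vee$ solves (\ref{lewis}) for the composition of $\eta$ with this automorphism.
Statements at $\infty$ therefore give statements at $0$.

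In the next two lemmas $\psi$ is a real analytic solution of (\ref{lewis}) such that
\begin{equation}\label{hyp}
\ell(r):=r^{\si-1}\int_r^{3r}\big(\norm{\psi(x)}+\norm{\psi^\vee(x)}\big)dx=o(r^\si)\qquad(r\to\infty).
\end{equation}
We write $U=\eta(T)^{-1}$ and $\phi=\psi|T'$, so that
\begin{equation}\label{difference}
\psi(x)-U\psi(x+1)=\phi(x)=(x+1)^{-2s}\eta(T')^{-1}\psi\Big(1-\frac1{x+1}\Big).
\end{equation}

\begin{lemma}\label{continue}
{\rm (cf. \cite{LZ}, Chap.~III)}
The function $\psi$ extends holomorphically to $\Sigma_\pi=\C\setminus(-\infty,0]$, and there
\begin{equation}\label{derivative}
\psi'(\z)=\sum_{n\ge0}U^n\phi'(\z+n).
\end{equation}
\end{lemma}

\prf
As $\psi$ is analytic at $1$, the function $\phi$ is holomorphic on a half plane $\Re\z>x_0$, with
$\phi'(\z)=O(|\z|^{-2\si-1})$. So the series in (\ref{derivative}) is holomorphic there. By (\ref{difference}),
$$
\psi(x)=\sum_{0\le n<N}U^n\phi(x+n)+U^N\psi(x+N).
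$$
By (\ref{hyp}), on each compact interval the last term tends to $0$ in $L^1$ along a subsequence. Differentiating in the sense of
distributions gives (\ref{derivative}) on $(x_0,\infty)$. Thus $\psi$ extends to a half plane, and so does $\psi^\vee$.
Hence $\psi$ is holomorphic on some $\Sigma_\delta$.

Iterating (\ref{lewis}) gives
\begin{equation}\label{words}
\psi=\sum_{\ga\in Q_n}\psi|\ga,
\end{equation}
where $Q_n$ is the set of words of length $n$ in $T$ and $T'$. The entries of $\ga\in Q_n$ satisfy $(a+b)(c+d)>n$.
For $\z$ in a compact subset of $\Sigma_\pi$ we therefore have $|\arg\ga\z|\le|\arg\z|$ and
$$
|\sin\arg\ga\z|=\frac{|\Im\z|}{|a\z+b|\,|c\z+d|}=O(1/n).
$$
So all $\ga\z$ lie in $\Sigma_\delta$ once $n$ is large, and (\ref{words}) continues $\psi$ to $\Sigma_\pi$. The identity
(\ref{derivative}) persists by analytic continuation.
\qed

Estimating (\ref{derivative}) termwise gives only $\psi'(\z)=O(|\z|^{-2\si})$, which is not enough when $\si=\frac12$.
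The following bound compares $\psi$ in a sector with its size on $\R^+$ without loss.

\begin{lemma}\label{sector}
For $\pi/2<\beta<\pi$ there are a constant $C$ and a compact interval $I\subset\R^+$, depending only on $\nu$ and $\beta$,
such that
$$
\norm{\z^s\psi(\z)}\le C\Big(\ell(\rho)+\rho^{-\si}\int_I\norm{\psi(x)}\,dx\Big),\qquad\z\in\Sigma_\beta,\quad\rho=\rho(\z).
$$
\end{lemma}

\prf
Let $K$ be the union of the disc $|\z-1|\le\frac34$ and its image under $\z\mapsto1/\z$. Put $M=\sup_K\norm\psi$ and
$v=\eta(T')^{-1}\psi(1)$. Let
$$
X=\{\z\in\Sigma_{\pi/2}:|\z|\ge1\}\cup\{\z\in\Sigma_\beta:|\z|\ge r_0\},
$$
with $r_0$ so large that $|\z+t|\ge\sqrt2$ for $\z\in X$ and $t\ge1$. Then $|\z+t|\asymp|\z|+t$. For $\z\in X$ and $n\ge0$,
Taylor expansion in (\ref{difference}) gives
\begin{align}
\phi(\z)&=\z^{-2s}v+O(M|\z|^{-2\si-1}),\label{taylor1}\\
\phi'(\z+n)&=-2s(\z+n+1)^{-2s-1}v+O\big(M(|\z|+n)^{-2\si-2}\big).\label{taylor2}
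\end{align}
Fix $r\ge1$ and put $J=(1+r(1-U))^{-1}$. Then $\norm J\le1$ and $\norm{(1-U)J}\le2/r$.

First we bound $\psi'$ in terms of $Jv$. Insert (\ref{taylor2}) and $v=Jv+r(1-U)Jv$ into (\ref{derivative}), and sum by
parts in the terms containing $1-U$. This gives
\begin{equation}\label{upper}
\norm{\psi'(\z)}\le C\big(r^{-2\si}\norm{Jv}+Mr^{-2\si-1}\big),\qquad\z\in X,\ |\z|\ge r .
\end{equation}
Next we bound $Jv$ in terms of $\psi$. Choose $\chi\in C_c^\infty(1,2)$ with $\int\chi(x)x^{-2s}dx=1$. Integrate
(\ref{difference}) against $\chi(x/r)$ and use (\ref{taylor1}):
\begin{align*}
r^{1-2s}v={}&(1-U)\int\chi\Big(\frac xr\Big)\psi(x)\,dx\\
&+U\int\Big(\chi\Big(\frac xr\Big)-\chi\Big(\frac{x-1}r\Big)\Big)\psi(x)\,dx+O(Mr^{-2\si}).
\end{align*}
Applying $J$, we obtain
\begin{equation}\label{lower}
r^{1-2\si}\norm{Jv}\le C\big(r^{-\si}\ell(r)+Mr^{-2\si}\big).
\end{equation}
Given $\z\in X$, take $r=|\z|$. Integrate $\psi'$ along the circular arc from $\z$ to $r$ and on to a point $x\in[r,3r]$,
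and average over $x$. By (\ref{upper}) and (\ref{lower}),
\begin{equation}\label{withM}
\norm{\z^s\psi(\z)}\le C\big(\ell(\rho)+M\rho^{-\si}\big)
\end{equation}
on $X$. By symmetry this also holds on $1/X$, and thus on all of $\Sigma_{\pi/2}$.

It remains to remove $M$. Let $K'\subset\Sigma_{\pi/2}$ be a closed disc with $K$ in its interior. For every $\eps>0$ there is a
$C_\eps$ with
$$
M\le\eps\sup_{K'}\norm\psi+C_\eps\int_1^2\norm{\psi(x)}\,dx .
$$
For scalar holomorphic functions this follows from Montel's theorem and the identity theorem, and the general case
follows by pairing with unit vectors. Bound the supremum by (\ref{withM}) and take $\eps$ small. This gives
$M\le C\int_I\norm\psi$ for a fixed $I$, and so the lemma holds on $X\cup1/X$.

The rest of $\Sigma_\beta$ is relatively compact in $\Sigma_\pi$. There we use (\ref{words}), with a fixed $n$ so large that all
$\ga\z$ lie in a compact subset of $\Sigma_{\pi/2}$, and we enlarge $I$.
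\qed

\begin{theorem}\label{main1}
{\rm (Lewis Correspondence; cf. \cite{DH}, Thms.~3.3 and 4.4)}
Let $\eta$ be any unitary representation of $\Ga$, and let $\Re\nu>-\frac12$.
\begin{enumerate}
\item[{\rm(1)}] For $-\si<a\le\si$ the Lewis transform is a bijection $\CE^a_{\nu,\eta}\to\Psi^a_{\nu,\eta}$, with inverse
$\psi\mapsto P^\dagger\psi+(P^\dagger\psi)|S$. There is a constant $C$, depending only on $\nu$, such that
$$
C^{-1}\norm u_2\le\norm{Lu}_2\le C\norm u_2
$$
for all $u\in\CE^\si_{\nu,\eta}$, whether or not these norms are finite.
\item[{\rm(2)}] It maps the space $\CS_{\nu,\eta}$ of cusp forms bijectively onto
$\Psi^{\si_0}_{\nu,\eta}\cap\Psi^{(2)}_{\nu,\eta}$. If $\Re\nu\ne0$ or $\dim V<\infty$, this intersection is all of
$\Psi^{\si_0}_{\nu,\eta}$.
\item[{\rm(3)}] For $\Re\nu\ge0$ it maps the space $\CM_{\nu,\eta}$ of Maa\ss\ wave forms bijectively onto $\Psi^{(2)}_{\nu,\eta}$.
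\end{enumerate}
\end{theorem}

\prf
Let $\psi\in\Psi^a_{\nu,\eta}$. Then $\ell(r)=o(r^a)$, so (\ref{hyp}) holds. By Lemmas \ref{continue} and \ref{poisson}, the
eigenfunction $F=P^\dagger\psi$ is defined on all of $\H$ and satisfies $F=F|T+F|T'$. Put $u=F+F|S$. Then $u|S=u$, and
$$
u=F|S+F|T+F|TST=\sum_{j=0}^2F|S(ST)^j .
$$
As $ST$ has order $3$, we also have $u|ST=u$. So $u$ is equivariant.

For $z\in\CF$ both $z$ and $Sz$ have argument at most $2\pi/3$. Thus (\ref{Pbound}) and Lemma \ref{sector} give
\begin{equation}\label{ubound}
\norm{u(z)}\le C\Big(\ell(|z|)+|z|^{-\si}\int_I\norm\psi\Big),\qquad z\in\CF .
\end{equation}
Hence $u\in\CE^a_{\nu,\eta}$, and $Lu$ converges by Proposition \ref{forward}. Lemma \ref{sector} also provides the
growth hypothesis of Lemma \ref{reproduce}, so $Lu=\psi$.

The measure $dx/(1+x^2)$ is invariant under $x\mapsto1/x$. So the Cauchy--Schwarz inequality gives
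\begin{equation}\label{ellL2}
\ell(r)^2\le Cr\int_{r\le\rho(x)\le3r}\norm{x^s\psi(x)}^2\frac{dx}{1+x^2},\qquad r\ge1 .
\end{equation}
Therefore $\int_1^\infty\ell(r)^2r^{-2}dr\le C\norm\psi_2^2$, and (\ref{ubound}) yields $\norm u_2\le C\norm\psi_2$.
With Proposition \ref{forward} this proves (1). Part (2) follows from (1) and Lemma \ref{cusp}, since $-\si<\si_0\le\si$.

Now let $\si\ge\frac12$. Then $\CM_{\nu,\eta}\subset\CE^\si_{\nu,\eta}$ by (\ref{mL2}). If $\psi\in\Psi^{(2)}_{\nu,\eta}$, then
$\ell(r)=o(r^{1/2})$ by (\ref{ellL2}). So (\ref{hyp}) holds, and $\psi\in\Psi^\si_{\nu,\eta}$ by Lemma \ref{sector}.
Thus (3) follows from (1).
\qed

\begin{remark}\label{recover}
{\rm
(i) Let $\dim V<\infty$. Then cusp forms decay rapidly. By (\ref{Lbound}) and Lemma \ref{sector} their transforms are
$O(\min\{1,|\z|^{-2\si}\})$ in every $\Sigma_\beta$ with $\beta<\pi$.

Conversely, let $\psi$ be a bounded real analytic solution of (\ref{lewis}) that tends to $0$ at $\infty$. Then $\psi=Lu$ with
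$u\in\CE^\si_{\nu,\eta}$. If $\si\le\frac12$, then $u$ is a cusp form by Lemma \ref{cusp}. If $\si>\frac12$, then $u$ equals
$y^{1-s}v$ up to a rapidly decaying term, and (\ref{fold}) gives $\psi(x)=c_s\eta(S)v/x+O(1)$ as $x\to0$. So $v=0$, and again
$u$ is a cusp form.

Hence $L(\CS_{\nu,\eta})$ is the space $\Psi^o_{\nu,\eta}$ of \cite{DH}, where we read the growth condition of \cite{DH} in each
sector $\Sigma_\beta$. The restriction $\nu\notin\frac12+\Z$ is not needed.

(ii) The range in (3) is optimal. For $-\frac12<\Re\nu<0$ and trivial $\eta$, the function $1-x^{-2s}$ lies in
$\Psi^{(2)}_{\nu,\eta}$, whether or not $\la$ is an eigenvalue.
\qed}
\end{remark}

\section{The transfer operator}

Let $\D=\{|\z-1|<\frac32\}$, and let $\CH$ be the Hilbert space of pairs $f=(f_+,f_-)$ of square integrable holomorphic
functions $\D\to V$. Put $T_+=T$ and $T_-=T'$. The \emph{transfer operator} $\CL=\CL_{s,\eta}$ (cf.\ \cite{Mayer,CM}) is
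\begin{equation}\label{mayer}
(\CL f)_\pm(\z)=\sum_{n\ge1}(\z+n)^{-2s}\,\eta(T_\pm)^{-n}f_\mp\Big(\frac1{\z+n}\Big).
\end{equation}
Equivalently, $(\CL f)_+=\sum_{n\ge1}f_-^\vee|T^n$ and $(\CL f)_-^\vee=\sum_{n\ge1}f_+|T'^n$. We treat two cases together:
\begin{enumerate}
\item[(I)] $\eta$ is arbitrary. We put $\kappa=1$.
\item[(II)] $1\notin\spec\eta(T)$, with $\norm{(1-\eta(T))^{-1}}\le C_0$. We put $\kappa=0$.
\end{enumerate}
In both cases we assume $\si>\kappa/2$. Constants in this section are locally uniform in $s$, and they depend on
$\eta$ only through $C_0$ in case (II). We abbreviate
$$
D=\Delta_\eta-\la\colon\ \CD_\eta\to L^2_\eta,\qquad\CN=1-\CL,\qquad\Sigma=\Sigma_{3\pi/4}.
$$

Let $U$ be one of the operators $\eta(T_\pm)^{\pm1}$, and note that $T'$ is conjugate to $T^{-1}$. For a null sequence $k_n$ in $V$,
\begin{equation}\label{abel}
\Big\|\sum_nU^nk_n\Big\|\le
\begin{cases}\sum_n\norm{k_n}&\text{in case (I),}\\[2pt] 2C_0\sum_n\norm{k_n-k_{n+1}}&\text{in case (II),}\end{cases}
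\end{equation}
the second bound by partial summation.

The points $1/(\z+t)$ with $\z\in\Sigma\cup\D$ and $t\ge1$ lie in a compact subset of $\D$. Indeed, $1/(\z+1)\notin\D$ means
$|\z+\frac95|\le\frac65$, and this disc and its translates to the left stay a positive distance away from $\Sigma\cup\D$. So (\ref{abel})
shows that (\ref{mayer}) converges locally uniformly on $\Sigma\cup\D$, with
$\norm{(\CL f)_\pm(\z)}\le C\norm f(1+|\z|)^{\kappa-2\si}$. In particular $\CL$ is bounded on $\CH$. For any $f\in\CH$ put
$$
\psi_f=(\CL f)_++(\CL f)_-^\vee\ \text{ on }\Sigma,\qquad u_f=P^\dagger\psi_f+(P^\dagger\psi_f)|S .
$$
Then $u_f=u_f|S$ is an eigenfunction on the sector $\frac\pi4<\arg z<\frac{3\pi}4$, which contains $\CF$. By (\ref{Pbound}),
\begin{equation}\label{ufbound}
\norm{\z^s\psi_f(\z)}\le C\norm f\,\rho(\z)^{\kappa-\si},\qquad\norm{u_f(z)}\le C\norm f\,\rho(z)^{\kappa-\si},
\end{equation}
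the latter on closed subsectors. Since $\kappa-\si<\frac12$, the equivariant extension of the restriction of $u_f$ to $\CF$ defines
a bounded operator
$$
B\colon\CH\to L^2_\eta .
$$

For the opposite direction, if $\psi$ is holomorphic on $\Sigma_{\pi/2}$, put $\iota\psi=(\psi|T,(\psi|T')^\vee)$. This is an element of $\CH$,
and its norm is controlled by the supremum of $\psi$ on a fixed compact subset of $\Sigma_{\pi/2}$. For $u\in C^\infty_{c,\eta}$ put
$Au=\iota Lu$.

\begin{lemma}\label{trace}
For $u\in C^\infty_{c,\eta}$ and $x_0\in\R$,
$$
\int_{1/2}^\infty\big(\norm u+y\norm{\nabla u}\big)(x_0+iy)\,y^{-\si}\frac{dy}y\le C\norm u_\CD .
$$
Hence $A$ extends to a bounded operator $\CD_\eta\to\CH$.
\end{lemma}

\prf
Apply the local elliptic estimate to the coordinates of $u$ on the rectangles $[0,2Y]\times[Y,2Y]$ with $Y=2^k$, $k\ge-1$.
Using periodicity and summing over $k$, we get
$$
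\sum_{j\le2}\int_{1/2}^\infty\int_0^1y^{2j}\norm{\nabla^ju}^2\,\frac{dx\,dy}{y^2}\le C\norm u_\CD^2 .
$$
For $v=u$ or $v=\nabla u$ we have $\norm{v(x_0+iy)}\le\int_0^1(\norm v+\norm{v_x})\,dx$. In case (II), the relation
$v(z+1)-v(z)=(\eta(T)-1)v(z)$ gives the better bound $C_0\int_0^1\norm{v_x}\,dx$. So in both cases the function
$y^{1-\kappa}(\norm u+y\norm{\nabla u})(x_0+iy)$ has norm at most $C\norm u_\CD$ in $L^2((\frac12,\infty),dy/y^2)$.
As $\si>\kappa-\frac12$, the Cauchy--Schwarz inequality gives the estimate. The claim about $A$ follows from (\ref{fold}),
which uses only equivariance.
\qed

\begin{lemma}\label{identities}
There are operators $A'\colon L^2_\eta\to\CH$ and $H\colon L^2_\eta\to L^2_\eta$, of norm at most $C$, such that on $\CD_\eta$
\begin{equation}\label{chain}
\CN A=A'D,\qquad 1=BA+HD .
\end{equation}
The operators $\CL,A,A',B,H$ depend holomorphically on $s$.
\end{lemma}

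\prf
It suffices to prove (\ref{chain}) for $u\in C^\infty_{c,\eta}$. Put $h=Du$, $\psi=Lu$ and $f=Au$, so that $f_+=\psi|T$ and
$f_-^\vee=\psi|T'$. By (\ref{greenR}) and (\ref{equiv}),
$$
e:=\psi-\psi|T-\psi|T'=c_s\int_\tau R(\cdot\,;w)^sh(w)\,d\mu(w).
$$
Since $\psi(x)=O((1+x)^{-2\si})$, both $\psi|T^n$ and $\psi|T'^n$ tend to $0$ on $\R^+$. Telescoping gives
$(\CN f)_+=\sum_{n\ge1}e|T^n$ and $(\CN f)_-^\vee=\sum_{n\ge1}e|T'^n$. The reflection $w\mapsto1/\bar w$ preserves $\tau$, and
$R(1/\z;1/\bar w)=\z^2R(\z;w)$. Hence $\CN f=A'h$, where
$$
(A'h)_\pm(\z)=c_s\int_\tau\sum_{n\ge1}R(\z+n;w)^s\,\eta(T_\pm)^{-n}h_\pm(w)\,d\mu(w),
$$
with $h_+=h$ and $h_-(w)=h(1/\bar w)$. For $\z\in\D$, $t\ge1$ and $w\in\tau$ with $\Im w=y$, the numbers $\z+t-w$ and $\z+t-\bar w$ have
positive real part and modulus $\asymp t+y$. By (\ref{abel}) the kernel of $A'$ is $O(y^\si(1+y)^{\kappa-2\si})$, and so are its partial sums.
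This function is square integrable on $\tau$. As $\tau$ covers $\Ga\bs\H$ three times, $A'$ is bounded.

We turn to the second identity. By (\ref{equiv}),
$$
\psi_f=\sum_{n\ge1}\big(\psi|T'T^n+\psi|TT'^n\big)=\sum_pL_pu,
$$
where $p$ runs through the geodesics from $-n-1$ to $-n$ and from $-1/n$ to $-1/(n+1)$, for $n\ge1$. They avoid $\Sigma$, and each meets
the support of $u$ in a compact set. By (\ref{PL}), the value $u_f(z)$ at $z\in\CF$ is the sum of the integrals of $[u,q(z,\cdot)]$ over these
geodesics and their images under $S$.

Let $\Omega_N$ be the ideal polygon with vertices $0$, $\infty$, $\pm n$ and $\pm1/n$, for $1\le n\le N$. Its positively oriented boundary consists of
the geodesics just described with $n<N$, together with four sides ending at $0$ or $\infty$. These four contribute $O(N^{-2\si})$. So (\ref{greenq}) gives
$$
u(z)-u_f(z)=\lim_{N\to\infty}\int_{\Omega_N}q(z,w)h(w)\,d\mu(w),\qquad z\in\CF .
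$$
The polygon $\Omega_N$ is tiled by the triangles $T^n\tau$ with $-N<n\le N$ and the triangles $ST^n\tau$ with $-N<n\le N$, $n\ne0,1$.
Put $k(z,w)=\sum_{n\in\Z}q(z,w+n)\eta(T)^n$, and let $k'$ be the same sum without the terms $n=0,1$. Define
$$
Hh(z)=\int_\tau\big(k(z,w)+\eta(S)k'(Sz,w)\big)h(w)\,d\mu(w),\qquad z\in\CF .
$$
We show that $k$, $k'$ and their partial sums have a common majorant which defines a bounded operator
$L^2(\tau)\to L^2(\CF\cup S\CF)$. Then $H$ is bounded, and $u-BAu=Hh$ by dominated convergence.

In case (I) we take $\sum_n|q(z,w+n)|$. Away from $w=i$ we have $|q(i,w)|\le C(\Im w/(1+|w|^2))^\si$. Since $\si>\frac12$, invariance gives
$$
\int_\H|q(z,w)|(\Im w)^{1/2}d\mu(w)\le C(\Im z)^{1/2}.
$$
Both $\tau$ and $\CF\cup S\CF$ lie in vertical strips of width $1$. So Schur's test applies, with the weight $y^{1/2}$.

In case (II) write $q(z,w)=Q(d(z,w))$, where $d$ is the hyperbolic distance. Then $\int_d^\infty|Q'|\le C(1+\log^+(1/d))$. The sequence
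$d_n=d(z,w+n)$ first decreases and then increases, with its minimum at $n=0$ or $n=1$. This bounds the total variation of $Q(d_n)$, and
(\ref{abel}) gives the majorant
$$
C\big(1+\log^+(1/d_0)+\log^+(1/d_1)\big).
$$
It is a Hilbert--Schmidt kernel, because both domains have finite area.

Finally, all five operators are locally bounded in $s$. By the formulas above, their matrix coefficients are holomorphic on dense subspaces.
So they are holomorphic in norm.
\qed

\begin{lemma}\label{inequalities}
Let $\CR=(\Delta_\eta+1)^{-1}$. For all $f\in\CH$,
\begin{equation}\label{two}
\norm{D\CR Bf}_2\le C\norm{\CN f},\qquad\norm f\le C\big(\norm{Bf}_2+\norm{\CN f}\big).
\end{equation}
\end{lemma}

\prf
Put $g=\CN f$. Shifting the index in the series for $\CL f$ gives
\begin{equation}\label{shift}
\psi_f|T=(\CL f)_+-g_-^\vee|T,\qquad\psi_f|T'=(\CL f)_-^\vee-g_+|T'.
\end{equation}
So $e=\psi_f-\psi_f|T-\psi_f|T'$ equals $g_-^\vee|T+g_+|T'$, and $\norm{\z^se(\z)}\le C\norm g\rho^{-\si}$ on $\Sigma$.
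Put $F=P^\dagger\psi_f$ and $E=P^\dagger e=F-F|T-F|T'$. If $z$ is near the left vertical side of $\CF$, then $z$ and $STz$ lie in a closed subsector of $\Sigma$.
Since $T'ST=S$, we have there
$$
u_f-u_f|T=F+F|S-F|T-F|ST=E-E|ST .
$$
By (\ref{Pbound}) this function and its hyperbolic gradient are $O(\norm gy^{-\si})$ on that side.

For $v\in C^\infty_{c,\eta}$, Green's formula on $\CF$ gives
$$
\langle Bf,(\Delta-\bar\la)v\rangle=\int_{\partial\CF}\big(\langle{*du_f},v\rangle-\langle u_f,{*dv}\rangle\big).
$$
The two halves of the circular side cancel, because $u_f|S=u_f$ and $\eta$ is unitary. The two vertical sides combine to the same
integral over the left side, with $u_f-u_f|T$ in place of $u_f$. By Lemma \ref{trace} it is at most $C\norm g\norm v_\CD$. By density this bound holds for all
$v\in\CD_\eta=\CR L^2_\eta$, which is the first inequality.

For the second, (\ref{shift}) gives $\norm{f-\iota\psi_f}\le C\norm g$. By (\ref{ufbound}) and $\kappa<2\si$, the integral $Lu_f$ converges
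absolutely, and $\psi_f=Lu_f$ by Lemma \ref{reproduce}. The part of the integral with $\rho(y)>Y$ contributes at most $CY^{\kappa-2\si}\norm f$ to
$\norm{\iota\psi_f}$. The remaining segment is a compact subset of the interior of $\CF\cup S\CF$. By the interior estimates it contributes at most
$C_Y\norm{Bf}_2$. Now choose $Y$ with $CY^{\kappa-2\si}\le\frac12$.
\qed

The following block identity is an analogue of the one in Bass's proof \cite{Bass} of Ihara's formula for graphs.

\begin{theorem}\label{main2}
{\rm (Equivalence of the operators)}
Let $\eta$ be any unitary representation of $\Ga$. Let $s$ range over $\Re s>\frac12$, or over $\Re s>0$ in case {\rm(II)}. There are holomorphic
families of invertible operators
$$
\Phi_1(s)\colon\CD_\eta\oplus\CH\to\CD_\eta\oplus\CH,\qquad\Phi_2(s)\colon L^2_\eta\oplus\CH\to\CD_\eta\oplus\CH
$$
such that
\begin{equation}\label{equivalence}
\begin{pmatrix}1&0\\0&1-\CL_{s,\eta}\end{pmatrix}\Phi_1(s)=\Phi_2(s)\begin{pmatrix}\Delta_\eta-\la&0\\0&1\end{pmatrix}.
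\end{equation}
The norms of $\Phi_j(s)^{\pm1}$ are bounded locally uniformly in $s$. For $\Re s>\frac12$ the bounds are independent of $\eta$, and in case
{\rm(II)} they depend on $\eta$ only through $C_0$.

In particular, $1-\CL_{s,\eta}$ and $\Delta_\eta-\la$ have isomorphic kernels and isomorphic cokernels. If one of them is invertible, is Fredholm, or has
closed range, then the same holds for the other. For $\la\notin\spec\Delta_\eta$,
\begin{gather}
(\Delta_\eta-\la)^{-1}=H+B\,(1-\CL_{s,\eta})^{-1}A',\label{resolvent}\\
\norm{(1-\CL_{s,\eta})^{-1}}\asymp1+\dist(\la,\spec\Delta_\eta)^{-1},\label{normres}
\end{gather}
with the same uniformity.
\end{theorem}

\prf
The functions $Bf$ may jump across the sides of $\CF$, so we smooth them. Put
$$
B_0=(\la+1)\CR B\colon\ \CH\to\CD_\eta,\qquad H_0=\CR\big(1+(\la+1)H\big)\colon\ L^2_\eta\to\CD_\eta .
$$
Since $1-(\la+1)\CR=D\CR$, we get $1-B_0A=H_0D$ from (\ref{chain}). From (\ref{two}) we get
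\begin{equation}\label{B0}
\norm{(B-B_0)f}_2+\norm{DB_0f}_2\le C\norm{\CN f}.
\end{equation}
Let $f_1=f-AB_0f$. By (\ref{chain}),
$$
\CN f_1=\CN f-A'DB_0f,\qquad Bf_1=(B-B_0)f+HDB_0f .
$$
Both are bounded by $C\norm{\CN f}$. So the second inequality in (\ref{two}) gives
\begin{equation}\label{AB0}
\norm{f-AB_0f}\le C\norm{\CN f}.
\end{equation}
Now define
$$
\Phi_1=\begin{pmatrix}1-B_0A&-B_0\\A&1\end{pmatrix},\qquad\Phi_2=\begin{pmatrix}H_0&-B_0\\A'&\CN\end{pmatrix}.
$$
Then (\ref{equivalence}) amounts to $1-B_0A=H_0D$ and $\CN A=A'D$. The operator $\Phi_1$ is invertible, with
$$
\Phi_1^{-1}=\begin{pmatrix}1&B_0\\-A&1-AB_0\end{pmatrix}.
$$

It remains to invert $\Phi_2$. By (\ref{B0}) and (\ref{AB0}),
$$
\norm{(D\oplus1)\Phi_1^{-1}(u,f)}\le C\big(\norm u_\CD+\norm{\CN f}\big).
$$
By (\ref{equivalence}) this says that $\norm\xi\le C\norm{\Phi_2\xi}$ for all $\xi$ in the range of $D\oplus1$. If $\la$ is not real, this range is the whole
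space. Such $s$ are dense and $C$ is locally uniform, so by continuity $\norm\xi\le C\norm{\Phi_2(s)\xi}$ for all $\xi$ and all $s$. The set of $s$ for which
$\Phi_2(s)$ is invertible is therefore closed as well as open in the half plane.

This set is not empty. For real $s\ge1$, iterating (\ref{mayer}) gives
$$
\norm{\CL^2}\le C\sum_{k,n\ge1}\big(1+k(n-\tfrac12)\big)^{-2s}
$$
with an absolute constant $C$. So for large real $s$ the operator $\CN$ is invertible. So is $D$, since $\la<0$, and hence so is $\Phi_2$. By
connectedness $\Phi_2(s)$ is always invertible, with $\norm{\Phi_2(s)^{-1}}\le C$.

Formula (\ref{resolvent}) follows from (\ref{chain}). By the spectral theorem, the norm of $D^{-1}\colon L^2_\eta\to\CD_\eta$ is comparable to the right side
of (\ref{normres}). Since $\norm\CN\le C$, we have $\norm{\CN^{-1}}\asymp\norm{(1\oplus\CN)^{-1}}$. So (\ref{normres}) follows from (\ref{equivalence}), as do the
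remaining assertions.
\qed

\begin{remark}
{\rm
The theorem covers the whole resolvent set of $\Delta_\eta$. Every $\la\notin[\frac14,\infty)$ has a parameter with $\si>\frac12$, and in case (II) the line
$\si=\frac12$ is included as well. If $1\in\spec\eta(T)$, then $[\frac14,\infty)$ lies in the spectrum. Indeed, for $\si=\frac12$ one obtains Weyl sequences of the form
$\chi(\log y)y^se^{ix\Xi}v$, by first choosing a long, slowly varying cutoff $\chi\in C_c^\infty(\R^+)$ and then a unit vector $v$ with $\norm{\Xi^2v}$ small enough.

In case (I) the equivalence cannot be extended to the line $\si=\frac12$. For trivial $\eta$ and $s\ne\frac12$ on that line, the analytic continuation of
$1-\CL_{s,\eta}$ is Fredholm \cite{Mayer}, whereas $\Delta_\eta-\la$ is not.
\qed}
\end{remark}

\section{Fuchsian groups and a counterexample}

By (\ref{induction}), Theorems \ref{main1} and \ref{main2} describe the square integrable eigenfunctions and the spectrum of $\La\bs\H$ for every subgroup $\La$ of
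$\Ga$. With a larger representation, the same equation (\ref{lewis}) describes the eigenfunctions of every Fuchsian group, including the cocompact ones.

We use three standard facts on unitary representations of $G$ (see \cite{CHH} and \cite[Chap.~V]{HT}). Call a representation \emph{strongly $L^p$} if the matrix
coefficients of a dense subspace lie in $L^p(G)$. A tempered representation is strongly $L^p$ for every $p>2$. A representation whose Laplace spectrum on the
${\rm PSO}(2)$-fixed vectors is bounded away from $0$ is strongly $L^p$ for some finite $p$. A strongly $L^2$ representation embeds in a multiple of $L^2(G)$.

\begin{proposition}\label{fuchsian}
Let $\La\subset G$ be any discrete subgroup. Let $\pi$ be the right regular representation of $G$ on the orthogonal complement of the invariant vectors in
$L^2(\La\bs G)$, and let $\eta$ be its restriction to $\Ga$. For $\ph\in L^2(\La\bs\H)$ with $\Delta\ph=\la\ph$ put $u_\ph(g\cdot i)=\pi(g)\ph$. If $\Re\nu\ge0$ and
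$\nu\ne\frac12$, then $\ph\mapsto Lu_\ph$ is a bijection from this eigenspace onto $\Psi^{(2)}_{\nu,\eta}$.
\end{proposition}

\prf
By Theorem \ref{main1} we must show that the $u_\ph$ make up $\CM_{\nu,\eta}$. Send $u$ to the function $g\mapsto\pi(g)^{-1}u(g\cdot i)$. This identifies $L^2_\eta$ with the
${\rm PSO}(2)$-fixed vectors in
$$
L^2(\Ga\bs G)\otimes\pi=\pi\oplus\big(L^2_0(\Ga\bs G)\otimes\pi\big),
$$
where $L^2_0$ is the complement of the constants, and it identifies $\Delta_\eta$ with the Casimir operator. The eigenvectors in the first summand are the $u_\ph$.

The spectrum of $\Ga\bs\H$ lies in $\{0\}\cup[\frac14,\infty)$, see \cite[Chap.~11]{Iwaniec}. So $L^2_0(\Ga\bs G)$ is tempered. The representation $\pi$ has no invariant vectors.
Splitting it by the spectrum of the Casimir operator, we write it as a direct sum of representations each of which is strongly $L^p$ for some finite $p$. By H\"older's inequality
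$L^2_0(\Ga\bs G)\otimes\pi$ is strongly $L^2$. Since $\Delta$ has no eigenvalue on $L^2(\H)$, this summand contains no eigenvector fixed by ${\rm PSO}(2)$.
\qed

\begin{remark}\label{unbounded}
{\rm
Let $\ph\ne0$ in Proposition \ref{fuchsian}. Then $\la>0$, so $\si_0>0$, and the bounded function $u_\ph$ is a cusp form by Lemma \ref{cusp}. Let $a_t\in G$ be the dilation
$z\mapsto tz$. From $u_\ph(tz)=\pi(a_t)u_\ph(z)$ we get $Lu_\ph(t)=t^{-s}\pi(a_t)Lu_\ph(1)$, which is nonzero because $L$ is injective. So in infinite dimension the period
function of a cusp form need not be bounded at $0$.
\qed}
\end{remark}

For $\Re\nu=0$ the space $\Psi^{\si_0}_{\nu,\eta}=\Psi^{1/2}_{\nu,\eta}$ is defined by the classical conditions $o(1/x)$ at $0$ and $o(1)$ at $\infty$. We finish by showing that
condition (\ref{norm}) cannot be omitted from Theorem \ref{main1}(2). The construction uses the familiar drift of eigenvalues towards $\frac14$ as a character tends to the trivial one
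(cf.\ \cite{BFM}).

\begin{proposition}\label{counter}
For all but countably many $\nu\in i\R$ there are a unitary representation $\eta$ and a function $\psi\in\Psi^{1/2}_{\nu,\eta}$ which is not the Lewis transform of any element of
$\CM_{\nu,\eta}$.
\end{proposition}

\prf
Let $X=\Ga(2)\bs\H$, and suppose that $\la>\frac14$ is not an eigenvalue on $L^2(X)$. Choose a closed real $1$-form $\vartheta$ on $X$ with periods $1,1,-2$ around the three cusps,
equal to a constant multiple of $dx$ in each cusp. The periods of $t\vartheta$ define a unitary character of $\Ga(2)$. Let $\eta_t$ be the induced representation of $\Ga$ on $\C^6$.
The frequencies in the Fourier expansion of an $\eta_t$-equivariant function lie in $\{t/2,-t\}+\pi\Z$.

The operator $\Delta_{\eta_t}$ corresponds to the quadratic form $\int_X|d\ph+it\ph\vartheta|^2d\mu$. Let $0<t\le1$. Fourier expansion in the cusps shows that $\int_X|\ph\vartheta|^2d\mu$ is bounded
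by a constant times the sum of this form and $\int_X|\ph|^2d\mu$, locally uniformly in $t$. Since $|\vartheta|\asymp y$ in the cusps, the spectrum is discrete. By the min-max principle the eigenvalues
$\la_k(t)$ are continuous on $(0,1]$. Compactly supported test functions in a cusp show that $\limsup_{t\to0}\la_k(t)\le\frac14$ for each $k$. On the other hand $\la_k(t)\to\infty$ as $k\to\infty$.
By the intermediate value theorem there are $t_j\to0$ and $u^{(j)}\in\CS_{\nu,\eta_{t_j}}$, which we normalize by
$$
\sup_{z\in\CF}y^{-1/2}\norm{u^{(j)}(z)}=1 .
$$

We claim that the norms $\norm{u^{(j)}}_2$ are unbounded. Suppose they are bounded. The Fourier terms of $u^{(j)}$ with frequency $\xi\in\{t_j/2,-t_j\}$ have the form
$\sqrt y\,K_\nu(|\xi|y)e^{i\xi x}v_{j,\xi}$, and
$$
\norm{v_{j,\xi}}^2\int_1^\infty|K_\nu(|\xi|y)|^2\frac{dy}y\le\norm{u^{(j)}}_2^2 .
$$
The integral tends to infinity with $j$, so $v_{j,\xi}\to0$. As $K_\nu$ is bounded on $\R^+$, these two terms are at most $\eps_j\sqrt y$ with $\eps_j\to0$. All other frequencies satisfy $|\xi|>2$.
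By (\ref{interior}) and two integrations by parts, they contribute $O(y^{-3/2})$, uniformly in $j$. So for large $j$ the supremum is attained in a fixed compact set. A subsequence of the $u^{(j)}$
then converges locally uniformly to a nonzero $\eta_0$-equivariant eigenfunction, which is square integrable by Fatou's lemma. This contradicts the choice of $\la$.

Passing to a subsequence, we may assume $\norm{u^{(j)}}_2\ge j$. Put $\eta=\bigoplus_j\eta_{t_j}$ and $u=(u^{(j)}/j)_{j\ge1}$. By dominated convergence $u\in\CE^{1/2}_{\nu,\eta}$, while $\norm u_2=\infty$.
By Theorem \ref{main1}, the function $\psi=Lu$ lies in $\Psi^{1/2}_{\nu,\eta}$ but not in $\Psi^{(2)}_{\nu,\eta}=L(\CM_{\nu,\eta})$.
\qed

\end{document}
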